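\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary classification of tight Lagrangian surfaces
in $S^2 \times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iriyeh and Sakai that a tight
Lagrangian surface in $S^2 \times S^2$ is congruent to the antidiagonal
sphere or to a product of circles. The proof compares the length of a chord
of the surface with the lengths of its two projections.
\end{abstract}

\section{Introduction and main results}

Tight Lagrangian submanifolds were first studied by Y.-G.\ Oh \cite{Oh}.
Consider a closed embedded Lagrangian submanifold $L$ of a Hermitian symmetric
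space $G/K$ of compact type, and write $SB(L,\mathbb Z_2)$ for the total
dimension of $H_*(L;\mathbb Z_2)$. One calls $L$ {\it tight} if
\begin{equation} \label{eq:tight}
 \#(L \cap gL) = SB(L,\mathbb Z_2)
\end{equation}
whenever $g$ lies in some fixed neighborhood of the identity of $G$ and $gL$
is transverse to $L$. If all of $G$ can serve as this neighborhood, $L$ is
{\it globally tight}. Throughout, submanifolds are smooth and connected
(see Remark \ref{rem:conn}).

Oh showed that the tight Lagrangian submanifolds of $\mathbb CP^n$ are the
standard copies of $\mathbb RP^n$ when $n \geq 2$ and the round circles when
$n=1$, and he asked for a classification in the other Hermitian symmetric
spaces. Iriyeh and Sakai \cite{IS} answered his question for
$S^2 \times S^2$. Here $S^2 \subset \mathbb R^3$ is the unit sphere with area
form $\omega_0$, the group is $G = SO(3) \times SO(3)$, and two surfaces are
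{\it congruent} if an element of $G$ carries one to the other.

\begin{thm}[Iriyeh--Sakai \cite{IS}] \label{thm:main}
Every closed embedded tight Lagrangian surface in
$(S^2 \times S^2, \omega_0 \oplus \omega_0)$ is congruent to one of the
following:
\begin{itemize}
\item[$\mathrm{(i)}$] the antidiagonal
 ${\bf M}_0 = \{ (x,-x) \mid x \in S^2 \}$;
\item[$\mathrm{(ii)}$] a torus $S^1(a) \times S^1(b)$, where $S^1(a)$ and
 $S^1(b)$ are latitude circles of radii $a, b \in (0,1]$.
\end{itemize}
\end{thm}

\begin{cor}[Iriyeh--Sakai \cite{IS}] \label{cor:global}
Up to congruence, the globally tight Lagrangian surfaces in $S^2 \times S^2$
are exactly ${\bf M}_0$ and $S^1(1) \times S^1(1)$.
\end{cor}

The proof in \cite{IS} treats the four possible values of the Killing nullity
of $L$ separately. It relies on Kuiper's bound for the codimension of a tight
map and on its equality case, on Gotoh's inequality and its equality case, on
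the classification of stable minimal Lagrangian surfaces by Castro and Urbano
\cite{CU}, and on that of homogeneous Lagrangian surfaces by Ma and Ohnita
\cite{MO}. Later, Gorodski and Podest\`a \cite[Proposition 1]{GP} showed that
a tight Lagrangian submanifold of a complex flag manifold is taut in Euclidean
space. This suggests a second route, starting from Banchoff's classification
of taut surfaces \cite{Ba}.

The proof given here uses none of these results. Beyond calculus on manifolds
and Sard's theorem, it needs only the weak Morse inequalities and the facts
that $S^2$ is simply connected and has no tangent line field.

The plan is as follows. In Section 2 we show that an affine function on a tight
surface $L \subset \mathbb R^6$ has a global maximum at any critical point where
its Hessian is negative semidefinite. In Section 3 we apply this to two
explicit functions. The result is that neither projection $L \to S^2$ stretches
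a chord issuing from $p$ more than it stretches some tangent vector at $p$.
The Lagrangian condition makes the maximal stretch at $p$ the same for the two
projections, and a Taylor expansion then shows that it does not depend on $p$.
Theorem \ref{thm:main} follows in Section 4, and Corollary \ref{cor:global} in
Section 5.

Several of the ideas are borrowed. The passage from tightness to height
functions is Oh's \cite{Oh}; see also \cite{IS,GP}. Lemma \ref{lem:max} is a
standard consequence of the two-piece property and goes back to Kuiper
\cite{Ku} and Banchoff \cite{Ba}. Lemma \ref{lem:frame} is found in other
notation in \cite[Section 2]{CU} and \cite[Section 5]{IS}. The Taylor expansion
imitates the classical proof that the principal curvatures of a taut surface are
constant along its lines of curvature (see \cite{Ba} and the survey \cite{Ce}).
Section 4 overlaps with the description in \cite[Section 2]{CU} of Lagrangian
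surfaces with constant associated Jacobian. To our knowledge, the new step is
the use of the chord inequalities (\ref{eq:chord}) to prove that this Jacobian
is constant.

\section{Preliminaries}

In Sections 2--4, $L$ is a closed embedded tight Lagrangian surface in
$S^2 \times S^2 \subset \mathbb R^3 \times \mathbb R^3 = \mathbb R^6$.
We write $\omega = \omega_0 \oplus \omega_0$, with
$\omega_0(v,w) = \langle x \times v, w \rangle$ on $T_xS^2$, and we denote the
two projections by $x, y : L \to S^2$. All norms are Euclidean.

A {\it height function} is the restriction to $L$ of an affine function on
$\mathbb R^6$. For fixed $p \in L$, the following are height functions of $q$:
\begin{equation} \label{eq:heights}
\begin{split}
 |x(q)-x(p)|^2 &= 2 - 2\langle x(q), x(p) \rangle, \\
 |y(q)-y(p)|^2 &= 2 - 2\langle y(q), y(p) \rangle, \\
 |q-p|^2 &= |x(q)-x(p)|^2 + |y(q)-y(p)|^2 .
\end{split}
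\end{equation}
Each has a critical point at $p$. Their Hessians there are the quadratic forms
$2|dx(u)|^2$, $2|dy(u)|^2$ and $2|u|^2$ on $T_pL$.

\begin{lem} \label{lem:one}
A height function $h$ which is a Morse function has exactly one local maximum
point.
\end{lem}

\begin{proof}
Write $h = \langle \xi, x \rangle + \langle \eta, y \rangle + c$. The vector
field $W = (\xi \times x, \eta \times y)$ on $S^2 \times S^2$ generates a
one-parameter subgroup $g_t$ of $G$. Since
$x \times (\xi \times x) = \xi - \langle \xi, x \rangle x$, and likewise for
$y$, we have $\omega(W,\cdot)|_{TL} = dh$.

As $L$ is Lagrangian, the map $v \mapsto \omega(v,\cdot)|_{TL}$ identifies its
normal bundle with $T^*L$. In a tubular neighborhood of $L$, the surface $g_tL$
is therefore, for small $t$, the graph of a $1$-form $\beta_t$ on $L$. This form
depends smoothly on $t$, with $\beta_0 = 0$ and
$\partial_t \beta_t|_{t=0} = dh$. Thus $\beta_t/t \to dh$ in $C^1$ as $t \to 0$.
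Now $dh$ is transverse to the zero section and $L$ is compact. So for small
$t \neq 0$ the form $\beta_t$ is also transverse to the zero section, and it has
as many zeros as $dh$. By (\ref{eq:tight}), $h$ has $SB(L,\mathbb Z_2)$ critical
points.

The Morse inequalities \cite{Mi} say that $h$ has at least
$\dim H_k(L;\mathbb Z_2)$ critical points of index $k$. They must all be
equalities, so the number of local maxima is $\dim H_2(L;\mathbb Z_2) = 1$.
\end{proof}

\begin{lem} \label{lem:max}
Let $p$ be a critical point of a height function $h$. If the Hessian of $h$ at
$p$ is negative semidefinite, then $h \leq h(p)$ on $L$. In particular, if this
Hessian is zero, then $h$ is constant.
\end{lem}

\begin{proof}
Suppose that $h(q) > h(p)$ for some $q \in L$. After subtracting from $h$ a small
positive multiple of the height function $|\cdot - p|^2$, we still have
$h(q) > h(p)$, and $p$ is a strict local maximum. A small closed disk
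$D \subset L$ around $p$ then satisfies
$$
 \max_{\partial D} h < h(p), \qquad \max_D h < h(q).
$$
These inequalities survive the addition of a small linear function to $h$. By
Sard's theorem, almost every such addition produces a Morse function
\cite[Chapter 1, \S 7]{GuP}. That function has a local maximum inside $D$ and
attains its global maximum outside $D$, contrary to Lemma \ref{lem:one}.
For the last assertion, apply the first to $h$ and to $-h$.
\end{proof}

\section{An estimate for chords}

Define a continuous function $\lambda$ on $L$ by
$$
 \lambda(p) = \max \{\, |dx(u)|^2 \mid u \in T_pL,\ |u| = 1 \,\}.
$$

\begin{lem} \label{lem:frame}
We have $\frac12 \leq \lambda \leq 1$. Each $T_pL$ has an orthonormal basis
$e_1, e_2$ in which the quadratic forms $|dx|^2$ and $|dy|^2$ have the matrices
$$
 \begin{pmatrix} \lambda & 0 \\ 0 & 1-\lambda \end{pmatrix}
 \qquad \mbox{and} \qquad
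 \begin{pmatrix} 1-\lambda & 0 \\ 0 & \lambda \end{pmatrix}.
$$
\end{lem}

\begin{proof}
Choose an orthonormal basis in which $|dx|^2$ is diagonal, with entries
$\lambda \geq \mu \geq 0$. Since $|dx(u)|^2 + |dy(u)|^2 = |u|^2$, the form
$|dy|^2$ is diagonal with entries $1-\lambda$, $1-\mu$. The Lagrangian condition
$x^*\omega_0 = -y^*\omega_0$ implies that $dx$ and $dy$ multiply areas by the
same factor. Hence $\lambda\mu = (1-\lambda)(1-\mu)$, that is, $\mu = 1-\lambda$.
The bounds follow from $\lambda \geq \mu \geq 0$.
\end{proof}

\begin{lem} \label{lem:chord}
For all $p, q \in L$,
\begin{equation} \label{eq:chord}
 |x(q)-x(p)|^2 \leq \lambda(p)\,|q-p|^2, \qquad
 |y(q)-y(p)|^2 \leq \lambda(p)\,|q-p|^2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $p$. By (\ref{eq:heights}), $h(q) = |x(q)-x(p)|^2 - \lambda(p)|q-p|^2$ is a
height function. It vanishes at $p$ and has a critical point there, with Hessian
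$2(|dx(u)|^2 - \lambda(p)|u|^2) \leq 0$. Lemma \ref{lem:max} gives $h \leq 0$.
The same argument applies to $y$, because $|dy(u)|^2 \leq \lambda(p)|u|^2$ by
Lemma \ref{lem:frame}.
\end{proof}

\begin{pro} \label{pro:const}
The function $\lambda$ is constant.
\end{pro}

\begin{proof}
Let $p$ be a point with $\lambda(p) > \frac12$. The eigenvalues $\lambda$ and
$1-\lambda$ are distinct near $p$. So $\lambda$ is smooth there, and $e_1, e_2$
can be chosen to be smooth vector fields. Let $\gamma$ be the integral curve of
$e_1$ with $\gamma(0) = p$.

A smooth curve $c$ in Euclidean space with squared speed $\sigma = |c'|^2$
satisfies
$$
 |c(t)-c(0)|^2 = \sigma(0)\,t^2 + \tfrac12 \sigma'(0)\,t^3 + O(t^4).
$$
For $c = \gamma$ we have $\sigma = 1$, and for $c = x \circ \gamma$ we have
$\sigma = \lambda \circ \gamma$. The first inequality in (\ref{eq:chord})
therefore gives
$$
 0 \geq |x(\gamma(t)) - x(p)|^2 - \lambda(p)\,|\gamma(t)-p|^2
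   = \tfrac12\, d\lambda_p(e_1)\, t^3 + O(t^4).
$$
This holds for $t$ of either sign, so $d\lambda_p(e_1) = 0$. Since
$|dy(e_2)|^2 = \lambda$, the same computation with $y$ and $e_2$ in place of $x$
and $e_1$ gives $d\lambda_p(e_2) = 0$.

Thus $\lambda$ is locally constant on the open set $\{\lambda > \frac12\}$.
If $\lambda$ takes a value greater than $\frac12$, the corresponding level set is
open and closed, hence all of $L$. Otherwise $\lambda \equiv \frac12$.
\end{proof}

\section{Classification of tight Lagrangian surfaces}

We prove Theorem \ref{thm:main} by distinguishing two cases for the constant
$\lambda$.

\subsection{The case $\lambda < 1$}

By Lemma \ref{lem:frame}, $dx$ has rank $2$ everywhere. As $L$ is compact,
$x : L \to S^2$ is a covering, hence a diffeomorphism. If $\lambda > \frac12$,
then the eigenspaces $\mathbb R e_1$ form a continuous tangent line field on a
$2$-sphere, which is impossible. So $\lambda = \frac12$.

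The two inequalities in (\ref{eq:chord}) now add up to the last identity in
(\ref{eq:heights}), so both are equalities. Hence
$$
 |x(q)-x(p)| = |y(q)-y(p)| \qquad (p, q \in L).
$$
In other words, $L$ is the graph of a distance-preserving map of $S^2$, which is
given by a matrix $A \in O(3)$. The Lagrangian condition reads
$A^*\omega_0 = -\omega_0$, so $\det A = -1$. Therefore $(I,-A)$ belongs to $G$,
and it carries ${\bf M}_0$ to $L$.

\subsection{The case $\lambda = 1$}

Now $dx$ and $dy$ have rank $1$ everywhere. By the constant rank theorem, there
are local coordinates $(s,t)$ centered at a point $p \in L$ in which
$x = \alpha(s)$ for some curve $\alpha$. Choose a nonzero vector
$\xi \in \mathbb R^3$ orthogonal to $\alpha'(0)$ and $\alpha''(0)$. The
differential and the Hessian of the height function $\langle \xi, x \rangle$
vanish at $p$. By Lemma \ref{lem:max}, this function is constant on $L$.

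So $x(L)$ lies in a plane section $C_1$ of $S^2$, which is a circle because $x$
is not constant. In the same way $y(L)$ lies in a circle $C_2$. The closed
surface $L$ is then open and closed in the torus $C_1 \times C_2$, and so equals
it. A rotation of each factor turns $C_1$ and $C_2$ into latitude circles.
This proves Theorem \ref{thm:main}. \qed

\begin{rem} \label{rem:conn}
Connectedness is also understood in \cite{IS}. The statement needs it, since a
disjoint union of tight surfaces again satisfies (\ref{eq:tight}) for $g$ near
the identity. If $L$ is tight but disconnected, the proof of Lemma \ref{lem:one}
gives exactly one local maximum on each component. The remaining arguments then
show that each component appears in Theorem \ref{thm:main}.
\end{rem}

\section{Global tightness}

Corollary \ref{cor:global} follows from Theorem \ref{thm:main} and the next
proposition, which also gives the converse of the theorem.

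\begin{pro}
The surfaces ${\bf M}_0$ and $S^1(1) \times S^1(1)$ are globally tight. The other
tori $S^1(a) \times S^1(b)$ are tight but not globally tight.
\end{pro}

\begin{proof}
Let $g = (g_1,g_2) \in G$. The points of ${\bf M}_0 \cap g{\bf M}_0$ correspond
to the fixed points on $S^2$ of the rotation $g_2g_1^{-1}$. If the intersection
is transverse, this rotation is not the identity. It then has
$2 = SB(S^2,\mathbb Z_2)$ fixed points.

For a product of circles $T = C_1 \times C_2$ we have
$$
 T \cap gT = (C_1 \cap g_1C_1) \times (C_2 \cap g_2C_2).
$$
If $g_i$ is near the identity, or if $C_i$ is a great circle, then
$C_i \cap g_iC_i$ is either all of $C_i$ or a pair of points. When this applies
to both factors, a transverse intersection has $4 = SB(T,\mathbb Z_2)$ points.
Finally, a circle which is not great lies in an open hemisphere, so some rotation
moves it off itself. In that case $T \cap gT$ can be made empty, and
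(\ref{eq:tight}) fails.
\end{proof}

Corollary \ref{cor:global} is unchanged if $g$ is allowed to be any holomorphic
isometry. Indeed, these isometries are generated by $G$ and the exchange of the
two factors, and the exchange preserves ${\bf M}_0$ and $S^1(1) \times S^1(1)$.

\end{document}
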